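# A short proof of the structure theorem for Shafarevich–Tate groups in Hida families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Ronche, Longo, Vigni and Zerman proved that the Kolyvagin system of big Heegner points determines all Fitting ideals of the Shafarevich–Tate group of a Hida family, up to pseudo-equality. We give a short proof of their theorem. It uses neither a Cassels–Tate pairing nor the rigidity of Kolyvagin systems.

## 1. Introduction

Kolyvagin [K] (see also McCallum [Mc]) determined the structure of the Shafarevich–Tate group of an elliptic curve from the divisibility of derived Heegner classes. Masoero [Ma] extended this to higher weight. Howard [H1] recast Kolyvagin's method in the language of Mazur and Rubin [MR], and Zanarella [Z] proved rigidity results in that setting. Related descriptions of Iwasawa modules by higher Fitting ideals appear in [DLV] and [A].

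For Hida families, the structure theorem is the main result of Da Ronche, Longo, Vigni and Zerman [DLVZ, Theorem 4.9]. To my knowledge theirs is the only previous proof. It has three stages.

* Over artinian rings it uses the Flach–Howard pairing, free Kolyvagin systems, stub modules, sheaves on a graph, and the connectedness of the graph of core vertices, to prove a rigidity theorem.
* Over discrete valuation rings it constructs limiting divisibility indices.
* Over the Iwasawa algebra it uses a control theorem for Shafarevich–Tate groups and asymptotic estimates, with a separate argument for the odd Fitting ideals.

**What is new.** We prove the same theorem, under the same hypotheses, without any of these tools. Three observations replace them.

1. A direct computation of the effect of adding one prime shows that cyclic factors occur in pairs, and gives their lengths (Lemma 4).
2. One Chebotarev prime can be chosen to suit five classes at once. So that computation can be run together with Kolyvagin's exchange of primes. This replaces rigidity (Proposition 6).
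3. The dual Selmer module specializes exactly. The theorem therefore reduces to an identity between ideals at points of the open unit disc, which covers even and odd Fitting ideals together (§5).

We take as given Hida's representation and the Kolyvagin system, which are needed to state the theorem. The proof uses local and global duality and Chebotarev's theorem. It uses no result of [DLVZ] or [DLV], and no earlier bound or structure theorem for Selmer groups.

## 2. The theorem

### The representation

Let $p\ge5$ and $p\nmid N$. Let $K$ be an imaginary quadratic field in which all primes dividing $N$ split, with discriminant $D_K$ prime to $Np$ and class number prime to $p$. Let $\tau$ be complex conjugation; superscripts $\pm$ denote its eigenspaces. Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$. Put $\Lambda=\mathcal O[[Z]]$, with maximal ideal $\mathfrak m$.

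Let $\mathbf T$ be the self-dual twist of the Galois representation of a Hida family over $\Lambda$ of tame level $N$. We use the following standard properties.

* $\mathbf T$ is free of rank two and unramified outside $Np$, and has a perfect alternating $G_{\mathbb Q}$-equivariant pairing to $\Lambda(1)$ [H2, §2].
* $\mathbf T$ has a $G_{\mathbb Q_p}$-stable submodule $\mathbf F$, the ordinary filtration, with $\mathbf F$ and $\mathbf T/\mathbf F$ free of rank one [H2, §2].
* For $v\mid N$, the rank of the inertia coinvariants at an arithmetic specialization equals their generic rank ([N, §12.7.14], [FO, Lemma 2.14]).

We assume:

* **(H)** $\mathbf T/\mathfrak m$ is absolutely irreducible, and the image of $G_{\mathbb Q}$ in $\operatorname{Aut}\mathbf T$ contains the scalar $-1$.
* **(H.stz)** $H^0(K_v,(\mathbf T/\mathbf F)/\mathfrak m)=0$ for $v\mid p$.
* **(H.Tam)** For $v\mid N$, some arithmetic specialization $T_\eta$ has trivial Tamagawa factor: $H^1(I_v,T_\eta)_{\rm tors}^{\mathrm{Fr}=1}=0$.

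Condition (H) is contained in [DLVZ, Assumption 4.2]. The other two are among the hypotheses under which the Kolyvagin system in that paper is defined; see [DLVZ, §4.2], [B, Theorem A.1] and [MZ, §4]. Inertia at a prime dividing $D_K$ acts trivially on $\mathbf T$ and surjects onto $\operatorname{Gal}(K/\mathbb Q)$. Hence $G_K$ and $G_{\mathbb Q}$ have the same image in $\operatorname{Aut}\mathbf T$.

### Selmer groups

For a discrete $\Lambda$-module $M$, let $\operatorname{Sel}(M)\subset H^1(K,\mathbf T\otimes M)$ consist of the classes that are unramified at all $v\nmid p$ and vanish in $H^1(K_v,(\mathbf T/\mathbf F)\otimes M)$ for $v\mid p$. Writing $\vee$ for the Pontryagin dual, put
$$Y=\operatorname{Sel}(\Lambda^\vee)^\vee,\qquad X=Y_{\rm tors}.$$
Thus $Y$ is the dual of the Greenberg Selmer group, and is finitely generated. The module $X$ is the dual of the Shafarevich–Tate group, the quotient of the Selmer group by its maximal $\Lambda$-divisible submodule.

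Let $\mathcal P_t$ be the set of primes $\ell\nmid NpD_K$ whose Frobenius in $\operatorname{Gal}(K(\mathbf T/\mathfrak m^t)/\mathbb Q)$ is conjugate to $\tau$. Such an $\ell$ is inert in $K$, satisfies $\ell+1\in\mathfrak m^t$, and $G_{K_\ell}$ acts trivially on $\mathbf T/\mathfrak m^t$. Let $\mathcal N_t$ be the set of squarefree products of these primes, and let $\nu(n)$ be the number of prime factors of $n$.

If $\mathfrak m^tM=0$ and $\ell\in\mathcal P_t$, then
$$H^1(K_\ell,\mathbf T\otimes M)=H^1_{\rm ur}\oplus H^1_{\rm tr},$$
and both summands are functorially isomorphic to $\mathbf T\otimes M$ [H1, §1.1]. The *transverse* summand $H^1_{\rm tr}$ consists of the classes split by the completion of the ring class field of conductor $\ell$.

For $n\in\mathcal N_t$, define $\operatorname{Sel}_n(M)$ by imposing the transverse condition, instead of the unramified one, at the primes dividing $n$. For $n\ell\in\mathcal N_t$, define $\operatorname{Sel}_n^\ell(M)$ by also dropping the condition at $\ell$.

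### Kolyvagin systems

Fix $\epsilon=\pm1$ and put $\epsilon_n=(-1)^{\nu(n)}\epsilon$. Let $R$ be a local $\Lambda$-algebra of finite cardinality with $\mathfrak m^tR=0$. A *Kolyvagin system of sign $\epsilon$ over $R$ on $\mathcal P_t$* is a family
$$\kappa_n\in\operatorname{Sel}_n(R)^{\epsilon_n}\qquad(n\in\mathcal N_t)$$
such that, whenever $n\ell\in\mathcal N_t$, some $R$-isomorphism $H^1_{\rm ur}\to H^1_{\rm tr}$ carries $\operatorname{loc}_\ell\kappa_n$ to $\operatorname{loc}_\ell\kappa_{n\ell}$. This notion is stable under change of $R$.

A *universal* system $\kappa$ consists of such a system $\kappa^{(k)}$ over each $\Lambda/\mathfrak m^k$, defined on $\mathcal P_t$ for large $t$. We require that $\kappa^{(k+1)}$ reduce to $\kappa^{(k)}$ on $\mathcal P_t$ for large $t$. Its bottom class is $\kappa_1=\varprojlim\kappa_1^{(k)}\in H^1(K,\mathbf T)$.

The system used in [DLVZ] is of this kind, once generators of the ring class Galois groups are chosen. It is obtained in [B] by applying Kolyvagin's derivatives $D_\ell$ to Howard's big Heegner points. It has a sign because $\tau$ carries each big Heegner point to $\epsilon$ times a Galois conjugate [H2, Proposition 2.3.5], and $\tau D_\ell\equiv-D_\ell\tau \pmod{\ell+1}$.

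Let $\mathfrak C_r(k,t)\subset\Lambda/\mathfrak m^k$ be the ideal generated by the coordinates of
$$\operatorname{loc}_\ell\kappa^{(k)}_n\in H^1_{\rm ur}\cong\mathbf T/\mathfrak m^k\qquad(n\ell\in\mathcal N_t,\ \nu(n)\le r).$$
It decreases with $t$, so it has an eventual value $\mathfrak C_r(k)$. This is the intersection over representatives used in [DLVZ]. Since $\mathfrak C_r(k+1)$ maps onto $\mathfrak C_r(k)$, so does the ideal
$$\mathfrak C_r=\varprojlim_k\mathfrak C_r(k)\subset\Lambda.$$
Clearly $\mathfrak C_r\subset\mathfrak C_{r+1}$.

Write $I\sim J$ if the ideals $I,J$ agree at every height-one prime. For modules, $\sim$ denotes pseudo-isomorphism. If $\mathfrak C_0\ne0$, put
$$h_r=\gcd(\mathfrak C_r)/\gcd(\mathfrak C_{r+1})\in\Lambda,$$
which is a unit for large $r$. For even $i$, the ideals $\mathfrak D_i^\pm$ of [DLVZ] are represented by
$$\mathfrak D_i^{-\epsilon}=(h_ih_{i+2}h_{i+4}\cdots),\qquad \mathfrak D_i^{\epsilon}=(h_{i+1}h_{i+3}h_{i+5}\cdots).$$

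**Theorem.** *Let $\kappa$ be a universal Kolyvagin system of sign $\epsilon$ with $\kappa_1$ non-torsion. Then $\mathfrak C_0\neq0$, and for all $i\ge0$*
$$\operatorname{Fitt}_i(X^\pm)\sim\begin{cases}(\mathfrak D_i^\pm)^2& i\text{ even},\\ \mathfrak D^\pm_{i-1}\mathfrak D^\pm_{i+1}& i\text{ odd}.\end{cases}$$
*These ideals determine $X^\pm$ up to pseudo-isomorphism. Explicitly, $h_{r+2}\mid h_r$ and*
$$X^{-\epsilon}\sim\bigoplus_{r\text{ even}}(\Lambda/h_r)^2,\qquad X^{\epsilon}\sim\bigoplus_{r\text{ odd}}(\Lambda/h_r)^2 .$$

## 3. Control and Chebotarev

Both lemmas adapt standard arguments; compare [MR, §§3.5–3.6].

**Lemma 1.** *The functors $\operatorname{Sel}$ and $\operatorname{Sel}_n^\ell$ are left exact. For finite $M$ there is a natural isomorphism $\operatorname{Sel}(M)^\pm\cong\operatorname{Hom}_\Lambda(Y^\pm,M)$.*

*Proof.* By (H) and dévissage, $H^0(K,\mathbf T\otimes M)=0$. So $M\mapsto H^1(K,\mathbf T\otimes M)$ is left exact. It therefore suffices to show that each local condition is the kernel of a natural map to a functor that preserves injections.

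For $v\mid p$ the functor is $H^1(K_v,(\mathbf T/\mathbf F)\otimes M)$. It preserves injections because the corresponding $H^0$ vanishes, by (H.stz).

For $v\nmid Np$, in both the unramified and the transverse case, the functor is $\operatorname{Hom}(G,\mathbf T\otimes M)$ for a group $G$ acting trivially.

For $v\mid N$ the functor is
$$H^1(I_v,\mathbf T\otimes M)^{\mathrm{Fr}=1}=(B\otimes M)^{\mathrm{Fr}=1},\qquad B=\mathbf T_{I_v}(-1).$$
Write $B=B'\oplus B''$, with $\mathrm{Fr}-1$ topologically nilpotent on $B'$ and bijective on $B''$. Only $B'$ contributes, so it suffices to show that $B'$ is free. By (H.Tam), the specialization of $B'$ at $\eta$ is torsion-free. Its rank is the generic rank of $B'$, since the rank of $B$ does not jump at $\eta$. By Nakayama's lemma $B'$ is generated by that many elements, so it is free.

Finally, a finite $M$ equals $\operatorname{Hom}_\Lambda(M^\vee,\Lambda^\vee)$. Left exactness and a finite presentation of $M^\vee$ give
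$$\operatorname{Sel}(M)=\operatorname{Hom}_\Lambda(M^\vee,\operatorname{Sel}(\Lambda^\vee))=\operatorname{Hom}_\Lambda(Y,M),$$
compatibly with $\tau$. ∎

**Lemma 2.** *Let $R$ be a local $\Lambda$-algebra of finite cardinality with $\mathfrak m^tR=0$. Given at most five nonzero $\tau$-eigenclasses in $H^1(K,\mathbf T\otimes R)$, there are infinitely many $q\in\mathcal P_t$ at which all of them have nonzero localization.*

*Proof.* Put $T=\mathbf T\otimes R$ and $L=K(\mathbf T/\mathfrak m^t)$. The group $\operatorname{Gal}(L/K)$ contains the central scalar $-1$, so $H^1(L/K,T)=0$. Thus a nonzero class $x$ of sign $\delta$ restricts to a nonzero $G_K$-equivariant homomorphism $G_L\to T$.

The $\Lambda$-span of its image is Galois stable, with all composition factors isomorphic to $\mathbf T/\mathfrak m$. Since $\det\tau=-1$, both $\tau$-eigenspaces of this span are nonzero. Hence
$$g\longmapsto x\big((\tau g)^2\big)=(1+\delta\tau)\,x(g)$$
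is a nonzero homomorphism on $G_L$. Its kernel has index at least $p\ge5$.

Five such kernels cannot cover $G_L$, since they overlap. Choose $g$ outside all of them, and a finite Galois extension of $\mathbb Q$ that contains $L$ and splits the classes. By Chebotarev's theorem, infinitely many primes $q\nmid NpD_K$ have Frobenius $\tau g$ in this extension. They lie in $\mathcal P_t$, and each class is nonzero on the Frobenius $(\tau g)^2$ of $K_q$. ∎

## 4. The structure theorem at finite level

A *point* is an element $z\in\overline{\mathbb Q}_p$ with $|z|<1$. Evaluation at $z$ maps $\Lambda$ to the ring of integers $S$ of $\operatorname{Frac}(\mathcal O)(z)$. Let $\pi$ be a uniformizer of $S$.

In this section, fix a point, integers $t\ge k\ge1$, and a Kolyvagin system $(\kappa_n)$ of sign $\epsilon$ over $R=S/\pi^k$ on $\mathcal P_t$. All auxiliary primes lie in $\mathcal P_t$. Write $T=\mathbf T\otimes R$ and $\operatorname{Sel}_n=\operatorname{Sel}_n(R)$.

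For an element $x$ of an $R$-module, define its *index*
$$\operatorname{ind}x=k-\operatorname{length}(Rx).$$
On $R$ this is the valuation, and linear maps can only increase it. The *exponent* of a module is the least $d$ such that $\pi^d$ kills it. In a module killed by $\pi^d$, any cyclic submodule of length $d$ is a direct summand, because $R/\pi^d$ is self-injective.

We use the following forms of Tate and Poitou–Tate duality; see [H1, §1.1].

* The $R$-valued local pairings on $H^1(K_v,T)$ are perfect, symmetric and invariant under conjugation. The unramified, ordinary and transverse conditions are each their own orthogonal complement.
* The local pairings of two global classes sum to zero.
* The image of $\operatorname{Sel}_n^\ell$ in $H^1(K_\ell,T)$ is its own orthogonal complement.

In particular, the two eigenspaces of $H^1(K_\ell,T)$ are orthogonal. Each is the sum of a free unramified line and a dual transverse line. On each eigenspace choose coordinates $f_\ell$ (unramified) and $s_\ell$ (transverse) in which the pairing is
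$$f_\ell(x)s_\ell(y)+s_\ell(x)f_\ell(y).$$
The Kolyvagin system relation gives
$$\operatorname{ind}f_\ell(\kappa_n)=\operatorname{ind}s_\ell(\kappa_{n\ell}).\tag{1}$$

Part (a) of the next lemma is standard; compare [H1, §1.5].

**Lemma 3.** *Let $n\ell\in\mathcal N_t$ and fix a sign.*

*(a) The lengths of $f_\ell(\operatorname{Sel}_n^\pm)$ and $s_\ell(\operatorname{Sel}_{n\ell}^\pm)$ add up to $k$.*

*(b) At least one of $\operatorname{Sel}_n^\pm$ and $\operatorname{Sel}_{n\ell}^\pm$ has exponent $k$.*

*Proof.* The image $E\subset R^2$ of $(\operatorname{Sel}_n^\ell)^\pm$ under $(f_\ell,s_\ell)$ is its own orthogonal complement, so it has length $k$. For $(a,b),(a',b')\in E$ we have
$$ab=a'b'=ab'+a'b=0.$$
One of $a,a'$ divides the other, so $ab'=0$. Thus $(a,0)\in E^\perp=E$, and $E$ is the sum of its intersections with the two axes. This proves (a), and shows that
$$(\operatorname{Sel}_n^\ell)^\pm=\operatorname{Sel}_n^\pm+\operatorname{Sel}_{n\ell}^\pm.$$

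Suppose that $\pi^{k-1}$ kills this module. Apply Lemma 1 to
$$0\to R/\pi^{k-1}\xrightarrow{\ \pi\ }R\xrightarrow{\pi^{k-1}}R.$$
The whole module then comes from $\operatorname{Sel}^\ell_n(R/\pi^{k-1})^\pm$. So $E$ is a quotient of its analogue over $R/\pi^{k-1}$, which has length $k-1$. This is a contradiction. ∎

Say that $q$ *detects* an eigenclass $x$ if $x$ is unramified at $q$ and $\operatorname{ind}f_q(x)=\operatorname{ind}x$. Applying Lemma 2 to generators of the socles of the nonzero modules $Rx$ gives:
$$\text{any five eigenclasses are detected simultaneously by infinitely many }q.\tag{2}$$

Put
$$U_n=\operatorname{Sel}_n^{\epsilon_n},\qquad V_n=\operatorname{Sel}_n^{-\epsilon_n}.$$
Then $\kappa_n\in U_n$. The modules $U_n$ and $V_{nq}$ have the same sign, as do $V_n$ and $U_{nq}$. Call a prime $q\nmid n$ *good for $n$* if it detects three classes: $\kappa_n$, an element of maximal order in $U_n$, and an element of maximal order in $V_n$.

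**Lemma 4 (adding a prime).** *Suppose that $\kappa_n\ne0$, and let $d$ be the exponent of $V_n$. Then $d<k$. If $q$ is good for $n$, then*
$$\operatorname{ind}\kappa_{nq}=\operatorname{ind}\kappa_n-d,\qquad R\oplus V_n\cong(R/\pi^d)^2\oplus U_{nq},\qquad U_n\cong R\oplus V_{nq}.$$

*Proof.* Good primes exist by (2); let $q$ be one. Put $W=V_n\cap U_{nq}$. This is the kernel of $f_q$ on $V_n$, and also the kernel of $s_q$ on $U_{nq}$.

Since $q$ detects an element of maximal order in $V_n$, the image $f_q(V_n)$ has length $d$ and
$$V_n\cong R/\pi^d\oplus W.$$
By Lemma 3(a), $s_q(U_{nq})=\pi^dR$. By (1), the element $s_q(\kappa_{nq})$ of this ideal has index $\operatorname{ind}\kappa_n<k$. Hence $d<k$ and $\kappa_{nq}\ne0$.

Choose $u\in U_{nq}$ with $s_q(u)=\pi^d$, so that $U_{nq}=Ru+W$. By Lemma 3(b), $U_{nq}$ has exponent $k$. Since $\pi^dW=0$, it follows that $Ru\cong R$. Moreover $\pi^dx=s_q(x)u$ for every $x\in U_{nq}$. Therefore
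$$\operatorname{ind}(\pi^d\kappa_{nq})=\operatorname{ind}s_q(\kappa_{nq})=\operatorname{ind}\kappa_n<k,$$
which gives the first formula.

The module $Ru\cap W=\pi^{k-d}Ru$ is cyclic of length $d$. So it is a direct summand of $W$, just as $Ru$ is a direct summand of $U_{nq}$. With $Q=U_{nq}/Ru=W/(Ru\cap W)$ we obtain
$$U_{nq}\cong R\oplus Q,\qquad V_n\cong(R/\pi^d)^2\oplus Q.$$
This gives the second formula.

Finally, since $\kappa_{nq}\neq0$, the assertion $d<k$ applied to $nq$ shows that $V_{nq}$ has exponent less than $k$. By Lemma 3(b), $U_n$ has exponent $k$. As $q$ is good, $f_q(U_n)=R$. By Lemma 3(a), $s_q(V_{nq})=0$. So $V_{nq}$ is the kernel of the surjection $f_q:U_n\to R$, which gives the third formula. ∎

The next lemma is a form of Kolyvagin's exchange of primes; compare [Mc, Proposition 5.2].

**Lemma 5 (exchanging a prime).** *Suppose that $\kappa_{m\ell}\ne0$. There are two eigenclasses such that every $q\nmid m\ell$ detecting both satisfies $\operatorname{ind}\kappa_{mq}\le\operatorname{ind}\kappa_{m\ell}$.*

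*Proof.* By Lemma 4, $V_{m\ell}$ has exponent less than $k$. By Lemma 3(b), $U_m$ contains a class $w$ of index $0$. Let $q$ detect $w$ and $\kappa_{m\ell}$.

The classes $w$ and $\kappa_{m\ell q}$ have the same sign. They satisfy the same self-dual local conditions away from $\ell$ and $q$. Since their local pairings sum to zero,
$$f_q(w)\,s_q(\kappa_{m\ell q})+f_\ell(w)\,s_\ell(\kappa_{m\ell q})=0.$$
Here $f_q(w)$ is a unit. Using (1) twice,
$$\operatorname{ind}\kappa_{m\ell}=\operatorname{ind}s_q(\kappa_{m\ell q})\ge\operatorname{ind}s_\ell(\kappa_{m\ell q})=\operatorname{ind}f_\ell(\kappa_{mq})\ge\operatorname{ind}\kappa_{mq}.\qquad∎$$

**Proposition 6.** *Suppose that $\kappa_1\ne0$ over $R$. Put $a_r=\min\{\operatorname{ind}\kappa_n:\nu(n)\le r\}$ and $d_r=a_r-a_{r+1}$. Then $d_r\ge d_{r+2}$, and*
$$\operatorname{Sel}(R)^{-\epsilon}\cong\bigoplus_{r\text{ even}}(R/\pi^{d_r})^2,\qquad \operatorname{Sel}(R)^{\epsilon}\cong R\oplus\bigoplus_{r\text{ odd}}(R/\pi^{d_r})^2 .$$

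*Proof.* A *chain* is a sequence $n_0=1$, $n_r=q_1\cdots q_r$, in which each $q_r$ is good for $n_{r-1}$. Every finite chain extends to an infinite one.

Fix an infinite chain, and let $e_r$ be the exponent of $V_{n_r}$. By Lemma 4 all $\kappa_{n_r}$ are nonzero. The same lemma gives, after cancelling a summand $R$ in the middle formula,
$$U_1\cong R\oplus V_{n_1},\qquad V_{n_r}\cong(R/\pi^{e_r})^2\oplus V_{n_{r+2}},\qquad \operatorname{ind}\kappa_{n_{r+1}}=\operatorname{ind}\kappa_{n_r}-e_r.$$
Hence $e_r\ge e_{r+2}$, the $e_r$ vanish for large $r$, and the stated isomorphisms hold with $e_r$ in place of $d_r$.

By uniqueness of elementary divisors, the $e_r$ do not depend on the chain. So neither does the non-increasing sequence $b_r=\operatorname{ind}\kappa_{n_r}$. It remains to prove that $a_r=b_r$. For this it suffices to show that $\operatorname{ind}\kappa_n\ge b_r$ whenever $n=\ell_1\cdots\ell_r$ and $\kappa_n\ne0$.

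For $i=1,\dots,r$ in turn, replace $\ell_i$ in $q_1\cdots q_{i-1}\ell_i\cdots\ell_r$ by a new prime $q_i$. By (2), we may choose $q_i$ to detect five classes: the two given by Lemma 5, and three that make it good for $q_1\cdots q_{i-1}$. The index of the Kolyvagin class never increases, and the primes $q_1,\dots,q_r$ form a chain. Thus
$$\operatorname{ind}\kappa_n\ge\operatorname{ind}\kappa_{q_1\cdots q_r}=b_r.\qquad∎$$

## 5. Proof of the theorem

Let $\kappa$ be the universal system of the theorem. Some $\kappa_1^{(k)}$ is nonzero, so Lemma 2 gives $\mathfrak C_0(k,t)\ne0$ for all large $t$. Hence $\mathfrak C_0\ne0$. A nonzero element of $\Lambda$ has finitely many zeros, so the next proposition applies at all but finitely many points.

**Proposition 7.** *At a point where $\mathfrak C_0S\ne0$, put $d_r=\operatorname{ord}_\pi(\mathfrak C_rS)-\operatorname{ord}_\pi(\mathfrak C_{r+1}S)$. Then $d_r\ge d_{r+2}$, and*
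$$Y^{-\epsilon}\otimes S\cong\bigoplus_{r\text{ even}}(S/\pi^{d_r})^2,\qquad Y^{\epsilon}\otimes S\cong S\oplus\bigoplus_{r\text{ odd}}(S/\pi^{d_r})^2 .$$

*Proof.* Take $k>\operatorname{ord}_\pi(\mathfrak C_0S)$. Push $\kappa^{(k)}$ forward to a Kolyvagin system over $R=S/\pi^k$ on $\mathcal P_t$, for $t$ large. Define $a_r$ as in Proposition 6. By (2),
$$\mathfrak C_r(k,t)R=\pi^{a_r}R.$$
Since $\mathfrak C_0R\neq0$, we have $a_0<k$, so Proposition 6 applies.

That proposition shows that the $a_r$ are determined by $a_0$ and $\operatorname{Sel}(R)^\pm$. They are therefore independent of $t$. Hence $\mathfrak C_rR=\pi^{a_r}R$, that is, $a_r=\operatorname{ord}_\pi(\mathfrak C_rS)$ for every $r$.

By Lemma 1,
$$\operatorname{Sel}(R)^\pm\cong\operatorname{Hom}_R(Y^\pm\otimes R,R)\cong Y^\pm\otimes R.$$
So Proposition 6 gives the stated isomorphisms modulo $\pi^k$ for all large $k$. This determines the finitely generated $S$-modules $Y^\pm\otimes S$. ∎

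The last lemma is an elementary form of the specialization method of [MR, §5.3].

**Lemma 8.** *If ideals $I,J\subset\Lambda$ satisfy $IS=JS$ at all but finitely many points, then $I\sim J$.*

*Proof.* If one ideal is zero, so is the other. Otherwise, suppose that $J$ has larger valuation than $I$ at a height-one prime $(g)$. Then $uJ\subset gI$ for some $u\in\Lambda$ not divisible by $g$. Hence
$$|u(z)|\le|g(z)|\quad\text{for all but finitely many points }z.$$
By Weierstrass preparation, we may take $g$ to be $\varpi$ or an irreducible distinguished polynomial.

If $g=\varpi$, then $u$ is a unit times a distinguished polynomial. So $|u(z)|\to1$ as $|z|\to1$, contradicting $|u(z)|\le|\varpi|$.

In the other case, let $z$ tend to a root of $g$. Then $u$ vanishes at that root, so $g\mid u$. This is again a contradiction. ∎

*Proof of the Theorem.* Put $Y_r=Y^{-\epsilon}$ for even $r$ and $Y_r=Y^\epsilon$ for odd $r$. Fitting ideals commute with base change. So Proposition 7 gives $\operatorname{Fitt}_0(Y^\epsilon)S=0$ and
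$$\mathfrak C_{r+1}\operatorname{Fitt}_j(Y_r)\,S=\mathfrak C_r\operatorname{Fitt}_{j+1}(Y_r)\,S\qquad(j=r,\ r+1)$$
at all but finitely many points. By Lemma 8, $\operatorname{Fitt}_0(Y^\epsilon)=0$ and
$$\operatorname{Fitt}_j(Y_r)\sim h_r\operatorname{Fitt}_{j+1}(Y_r)\qquad(j=r,\ r+1).\tag{3}$$
Since $\operatorname{Fitt}_j=\Lambda$ for large $j$, all the ideals in (3) are nonzero.

Localize at a height-one prime. Over a discrete valuation ring, the rank of a finitely generated module is the number of its Fitting ideals that vanish. The ratios of consecutive nonzero Fitting ideals are the elementary divisors of its torsion submodule, largest first.

By (3), $Y^{-\epsilon}$ therefore has rank $0$ and $Y^\epsilon$ has rank $1$. At every height-one prime, the elementary divisors of their torsion submodules are, in order,
$$h_0,h_0,h_2,h_2,\dots\ \text{ for }X^{-\epsilon},\qquad h_1,h_1,h_3,h_3,\dots\ \text{ for }X^{\epsilon}.$$
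This gives $h_{r+2}\mid h_r$. It also gives the two pseudo-isomorphisms, by the structure theorem for torsion $\Lambda$-modules.

Finally, $\operatorname{Fitt}_i(X^\pm)$ is locally generated by the product of all but the first $i$ terms of the relevant list. That product is $(\mathfrak D_i^\pm)^2$ for even $i$ and $\mathfrak D_{i-1}^\pm\mathfrak D_{i+1}^\pm$ for odd $i$. Conversely, ratios of these ideals recover the lists, and hence the pseudo-isomorphism classes. ∎

## 6. Two complements

Neither is needed for the theorem.

**Specializations.** Proposition 7 also contains the second result of [DLVZ], their Theorem 4.8. Two conventions must be compared.

First, [DLVZ] propagate local conditions from $\mathbf T\otimes S[1/p]$. These agree with ours, because the local functors in the proof of Lemma 1 take torsion-free values on $S$.

Second, they define the index of $\kappa_n$ by its divisibility in $\operatorname{Sel}_n(R)$. This equals our index whenever $\kappa_n$ lies in a free cyclic submodule. For large $t$, a nonzero $\kappa_n$ over $R=S/\pi^k$ is the reduction of a Kolyvagin class $\tilde\kappa_n$ over $\tilde R=S/\pi^{2k}$. The inclusion $R\cong\pi^k\tilde R\subset\tilde R$ is injective on cohomology, and identifies reduction with multiplication by $\pi^k$. So $\operatorname{ind}\tilde\kappa_n<k$. Lemma 4, applied to $n$ and then to $nq$, gives
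$$\tilde U_n\cong\tilde R\oplus\tilde V_{nq},\qquad \pi^k\tilde V_{nq}=0.$$
Thus the image of $\tilde U_n$ in $U_n$ is free of rank one and contains $\kappa_n$. Their limiting indices are therefore simply
$$\delta^{(r)}(\kappa_\eta)=\operatorname{ord}_\pi(\mathfrak C_rS).$$

**The local hypotheses.** Apart from the construction of $\kappa$, conditions (H.stz) and (H.Tam) enter only through Lemma 1. We indicate how the bounded control assumed in [DLVZ, §3.5] could be used instead.

The conditions propagated from $\mathbf T\otimes S[1/p]$ are always self-dual and cartesian, which is all that Lemma 3 needs. So Proposition 7 describes their dual Selmer module. Consider the primes $(g+\varpi^j)$, or $(\varpi+Z^j)$ when $g=\varpi$. Along these, bounded control makes the elementary divisors of that module differ from those of $Y\otimes S$ by bounded powers of $\pi$. The proof of Lemma 8 then gives
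$$\operatorname{ord}_\pi g(z)\le\operatorname{ord}_\pi u(z)+O(1).$$
This is again a contradiction, since the left side is at least $j$ and the right side is bounded.
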